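# Tube realizations of pseudoconvex CR-manifolds and the equivalence problem for tube domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M\subset\mathbb C^r$ be a minimal, holomorphically nondegenerate, real-analytic generic submanifold which is either a pseudoconvex hypersurface or strictly pseudoconvex of arbitrary codimension. We determine all local tube realizations of $M$. Any two are connected by the substitutions $t^2\leftrightarrow e^t$ and $\log t\leftrightarrow\log\sinh t\leftrightarrow\log\sin t$ in their defining equations. For $r\ge3$ there are at most $3^{r-1}$ of them, and this bound is attained. The same method solves, in every dimension, the holomorphic equivalence problem for tube domains over bases whose convex hull contains no line.

**Mathematics Subject Classification.** Primary 32V40; Secondary 32A07, 32M25, 17B66

## 1. Introduction

A *tube* in $\mathbb C^r$ is a submanifold
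$$T_F=\mathbb R^r+iF,$$
where the *base* $F$ is a submanifold of $\mathbb R^r$. Affinely equivalent bases give CR-isomorphic tubes, but the converse is false. Fels and Kaup [5] therefore asked how many tube realizations a given CR-manifold germ has. They showed that the realizations correspond to certain abelian algebras of infinitesimal CR-transformations. They also introduced the appropriate way of counting: two realizations are *globally affinely equivalent* if an affine map carries one base to an analytic continuation of the other. We call such realizations, and their bases, simply *equivalent*.

Answers have been known for particular manifolds. Dadok and Yang [3] found that the sphere in $\mathbb C^r$ has $r+2$ tube realizations. Isaev [8] proved that the tube over the light cone in $\mathbb C^3$ has only one; see [4] for affinely homogeneous Levi degenerate tubes in $\mathbb C^3$. Indefinite hyperquadrics can have infinitely many, and their classification contains a classification problem for commutative algebras [6], [7].

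For open bases the question is the holomorphic equivalence problem for tube domains. Biholomorphic tube domains are affinely equivalent if the bases are convex cones (Matsushima [10]) or bounded, smooth and strictly convex (Yang [14]). The half-plane and the strip show that this fails in general. For bases whose convex hull contains no line, Shimizu [11] determined the non-polynomial complete vector fields, and in [12] he obtained partial results on the equivalence problem in the polynomial case. Kruzhilin and Soldatkin [9] settled dimension two.

We solve both problems under a positivity assumption, with no hypothesis of flatness or homogeneity. Call a real-analytic generic germ $(M,p)$ in $\mathbb C^r$ *of convex type* if it is minimal and holomorphically nondegenerate and satisfies one of the following conditions.

(a) $M$ is a hypersurface whose Levi form is semidefinite at all points near $p$.

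(b) $M$ has arbitrary codimension, and some scalar component of its Levi form at $p$ is positive definite.

Suppose that a base has the form
$$\{(t,y):y-\varphi(t)\,c\in F'\},\qquad t\in\mathbb R,\quad y,c\in\mathbb R^{r-1}.$$
The local CR-structure of the tube is unchanged if $\varphi$ is replaced by another function from the same one of the two lists
$$t^2,\ e^t\qquad\text{and}\qquad\log t,\ \log\sinh t,\ \log\sin t .$$
Our main result, Theorem 5.4, says that there is no other source of non-uniqueness: *Any two tube realizations of a germ of convex type are connected by these substitutions and by equivalences.* It also provides a normal form that is unique up to equivalence.

The count is Theorem 6.4: *A germ of convex type in $\mathbb C^r$, $r\ge3$, has at most $3^{r-1}$ inequivalent tube realizations, and this is sharp. An everywhere Levi degenerate hypersurface of convex type with generic Levi rank $\varrho$ has at most $3^{\varrho-1}$.* In particular, the rigidity of the light cone tube is shared by every holomorphically nondegenerate real-analytic tube hypersurface of Levi rank one in $\mathbb C^r$, $r\ge3$.

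For domains we prove Theorem 7.2: *Two tube domains in $\mathbb C^n$, over bases whose convex hulls contain no line, are biholomorphic if and only if the bases are connected by affine maps and substitutions $\log t\leftrightarrow\log\sin t$. If all their complete vector fields are polynomial, affine maps suffice.*

By the results on hyperquadrics, finiteness fails without positivity. Levi degenerate manifolds of higher codimension are not treated here.

The substitutions are explained in Section 3. The central step is in Section 4: two tube realizations are equivalent as soon as their abelian algebras lie in a common nilpotent algebra. Section 5 reduces the general case to this one by a root decomposition, a tool used for Reinhardt domains by Sunada [13] and for tube domains by Shimizu [11]. Section 6 contains the count and examples, and Section 7 deals with domains.

## 2. Preliminaries and notation

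Throughout, $V$ is a real vector space of dimension $r$ and $E=V\oplus iV$. Vector fields are written as maps into $V$ or $E$, with bracket $[X,Y]=D_XY-D_YX$. Infinitesimal CR-transformations are identified with holomorphic vector fields, as in [5].

**Bases.** Let $T_F=V+iF$ be a connected real-analytic tube that realizes a germ of convex type. By minimality, holomorphic nondegeneracy and analyticity:

(2.1) *No nonzero linear form is constant on an open part of $F$, and no nonzero constant vector is tangent to an open part of $F$.*

This holds for complex forms and vectors as well. For a conormal $\lambda\in V^*$ at $y\in F$, the second fundamental form $\mathrm{II}_\lambda$ satisfies
$$\mathrm{II}_\lambda(\xi,u)=\lambda(D_u\xi)\tag{2.2}$$
for all $u\in T_yF$ and all fields $\xi$ tangent to $F$. Up to a constant factor, its hermitian extension is the Levi form in the direction $\lambda$. Hence the conormal bundle of $F$ has a nonempty connected open subset $\Lambda$ on which $\mathrm{II}_\lambda$ is positive semidefinite, and positive definite in case (b). By (2.1), the forms $\lambda$ from any nonempty open part of $\Lambda$ span $V^*$.

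**Tube subalgebras.** A germ that has a tube realization can be represented by such a tube $M=T_F$. This is minimal at every point [5, §3], so its algebras $\mathfrak{hol}(M,q)$ have finite dimension [1, Theorem 12.5.3]. They are invariant under all derivatives $D_v$, $v\in V$, and therefore consist of exponential polynomials. Thus $\mathfrak g:=\mathfrak{hol}(M,q)$ does not depend on $q\in M$.

A *tube subalgebra* is an abelian subalgebra $\mathfrak v\subset\mathfrak g$ of dimension $r$ whose values span $E$ over $\mathbb C$ at some point. It then spans $E$ outside a proper complex-analytic set $A$. Near each point of $M\setminus A$ there are holomorphic coordinates in which $\mathfrak v$ consists of the real constant fields. They give a tube realization, and every realization arises in this way [5, §4]. Since $M\setminus A$ is connected [5, §2], all realizations given by $\mathfrak v$ are equivalent.

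In the following, *conjugate* refers to the group $\operatorname{Int}(\mathfrak g)$ of inner automorphisms. The next lemma is proved in [5, §6] under completeness assumptions.

**2.3 Lemma.** *The conjugates of a tube subalgebra are tube subalgebras and give equivalent realizations.*

*Proof.* Every element of $\operatorname{Int}(\mathfrak g)$ near the identity is induced by a local flow, that is, by a CR-isomorphism between open subsets of $M$. For these elements the claim is clear, and they generate the group. ∎

When a tube subalgebra $\mathfrak v$ is given, we work in its tube coordinates near a generic point at which (a) or (b) holds. We identify $\mathfrak v$ with $V$ and call the base $F$. By (2.1) the constant fields in $\mathfrak g$ are real, so $\mathfrak v$ is maximal abelian. Its normalizer consists of the affine fields in $\mathfrak g$. These are the $Bz+b$ for which $B$ is real and $\xi=By+\operatorname{Im}b$ is tangent to $F$. We call such a $\xi$ a *symmetry* of $F$; it is determined by its linear part. The involution $z\mapsto-\bar z$ acts on vector fields by
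$$(\tau X)(z)=-\overline{X(-\bar z)}$$
and preserves $\mathfrak g$.

**2.4 Lemma.** *A symmetry $\xi$ with $D_\xi\xi=0$ vanishes.*

*Proof.* By (2.2) and semidefiniteness, $\mathrm{II}_\lambda(\xi,\cdot)=0$ on $\Lambda$. This settles case (b). In case (a) it says that $\lambda B$ is a multiple of $\lambda$, where $B$ is the linear part of $\xi$. Since $B^2=0$, we get $\lambda B=0$ on $\Lambda$, hence $B=0$. ∎

**2.5 Lemma.** *Every finite-dimensional real Lie algebra has a nilpotent subalgebra that contains a conjugate of each subalgebra consisting of ad-nilpotent elements.*

*Proof.* Let $\mathfrak r$ be the radical and $\mathfrak n_0$ the nilpotent part of an Iwasawa decomposition of a Levi subalgebra. In a semisimple algebra, every subalgebra of nilpotent elements is conjugate into $\mathfrak n_0$ [2, §8]. So every subalgebra in question is conjugate into the solvable algebra $\mathfrak n_0+\mathfrak r$. By Lie's theorem, the ad-nilpotent elements lying in $\mathfrak n_0+\mathfrak r$ form a nilpotent subalgebra. ∎

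## 3. Splittings and substitutions

For each function $\varphi$ in the following table, the metric $|\varphi''(\operatorname{Im}w)|\,|dw|^2$ has constant curvature and $\partial/\partial w$ is a Killing field.

| curvature | $\varphi(t)$ | type of $\partial/\partial w$ |
|---|---|---|
| $0$ | $t^2$, $\ e^t$ | translation, rotation |
| $-1$ | $\log t$, $\ \log\sinh t$, $\ \log\sin t$ | parabolic, elliptic, hyperbolic |
| $+1$ | $\log\cosh t$ | rotation |

Each row lists all conjugacy classes of lines in the three-dimensional Killing algebra.

A *splitting* of $F$ is a local representation
$$F=\Big\{(t_1,\dots,t_k,y)\in\mathbb R^k\times V':\ y-\sum_j\varphi_j(t_j)c_j\in F'\Big\}\tag{3.1}$$
in affine coordinates, where $F'\subset V'$ is a submanifold, $0\ne c_j\in V'$, and the *summands* $\varphi_j$ are taken from the table. A *substitution* replaces a summand by another function from the same row.

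Suppose that $\varphi$ and $\tilde\varphi$ lie in the same row and that $\psi$ is a local holomorphic isometry between their metrics. Then $\tilde\varphi(\operatorname{Im}\psi(w))-\varphi(\operatorname{Im}w)$ is harmonic, hence equals $\operatorname{Im}h(w)$ with $h$ holomorphic. The map
$$(w_j,z)\mapsto(\psi(w_j),\,z+h(w_j)c_j)$$
is therefore a local CR-isomorphism between the tubes before and after the substitution.

In the same way the Killing fields of the $k$ metrics lift to $\mathfrak g$. The lifts and $V'$ span the *algebra $\mathfrak s$ of the splitting*, a central extension by $V'$ of the direct sum of the Killing algebras. Choose a line in each Killing algebra and take the preimage in $\mathfrak s$ of their sum. This is a tube subalgebra, which we say *belongs to* the splitting. Its base is (3.1) with the summands prescribed by the types of the chosen lines. Its conjugacy class, already within $\mathfrak s$, depends only on these types.

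Splittings are detected by vector fields. A *splitting field* is a field
$$\zeta=v+\varphi'(t)c$$
tangent to $F$, where $\varphi$ is from the table, $t$ is an affine function, $dt(v)=1$, $dt(c)=0$ and $c\neq0$. By (2.2),
$$\mathrm{II}_\lambda(\zeta,u)=\varphi''(t)\,\lambda(c)\,dt(u).\tag{3.2}$$
We call $\zeta_1,\dots,\zeta_k$ *orthogonal* if $dt_i(\zeta_j)=0$ for $i\ne j$. In that case $V=\bigoplus\mathbb Rv_j\oplus V'$ with $V'=\bigcap\ker dt_j$, and $y-\sum\varphi_j(t_j)c_j$ is a complete system of first integrals of the $\zeta_j$. So orthogonal systems of splitting fields are the same as splittings.

## 4. Nilpotent subalgebras

**4.1 Proposition.** *A tube subalgebra $\mathfrak v$ is an ideal in every nilpotent subalgebra $\mathfrak u\subset\mathfrak g$ containing it.*

*Proof.* Let $\mathfrak n$ be the algebra of affine fields in $\mathfrak u$ and $\mathfrak n'$ the algebra of their linear parts. These linear parts are real and nilpotent. By Engel's theorem the spaces $V_0=V$, $V_{j+1}=\mathfrak n'V_j$ decrease to $0$.

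Let $\mathfrak b$ be the normalizer of $\mathfrak n$ in $\mathfrak g$. Since $\tau R-R\in\mathfrak v$ for $R\in\mathfrak n$, both $\mathfrak n$ and $\mathfrak b$ are $\tau$-invariant. Every $Y\in\mathfrak b$ satisfies $D_vY\in\mathfrak n$ for $v\in V$, hence
$$Y=P(z,z)+(B+iA)z+b$$
with $A,B$ real, $P$ real symmetric bilinear, and $P(v,\cdot)\in\mathfrak n'$. Put
$$K(y):=\operatorname{Im}DY(iy)=2P(y,\cdot)+A .$$
Then $y\mapsto K(y)v$ is the symmetry defined by $D_vY$. Therefore
$$K(y)V\subset T_yF,\qquad\mathrm{II}_\lambda(K(y)v,u)=2\lambda P(u,v)\quad(u\in T_yF,\ v\in V).\tag{$*$}$$

For $Y,Y'\in\mathfrak b$ we have $D[Y,Y']\equiv-[DY,DY']$ modulo $\mathfrak n'^{\mathbb C}$. In particular $DY(z)$ normalizes $\mathfrak n'^{\mathbb C}$. It induces an operator $\pi(Y)$ on $\bigoplus_j(V_j/V_{j+1})^{\mathbb C}$ that does not depend on $z$. The map $-\pi$ is a representation of $\mathfrak b$, with $\pi(\mathfrak n)=0$ and $\pi(\tau Y)=\overline{\pi(Y)}$.

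The algebra $\mathfrak g$ acts on the conormal bundle of the tube, which contains $V\times\Lambda$ as an open subset. Consider the open dense part of $V\times\Lambda$ where the $\mathfrak n$-orbits have maximal dimension. The fields in $\mathfrak b$ whose lifts are tangent to these orbits form an ideal $\mathfrak j$ of $\mathfrak b$.

*Step 1. If $Y\in\mathfrak j$ and $\pi(Y)$ is nilpotent, then $Y$ is affine.*

At a generic point $(iy,\lambda)$ choose $R\in\mathfrak n$ such that the lift of $Y-R$ vanishes there. The derivative of $Y-R$ at $iy$ is nilpotent. It is also skew-hermitian for the semidefinite Levi form in the direction $\lambda$. So it maps $(T_yF)^{\mathbb C}$ into the kernel of this form. Taking imaginary parts gives
$$K(y)\,T_yF\subset\ker\mathrm{II}_\lambda .$$

In case (a), $(*)$ shows that $\lambda P$ vanishes on $T_yF\times T_yF$. Choose $c\ne0$ with $\mathfrak n'c=0$, so that $P(c,\cdot)=0$. Generically $V=T_yF\oplus\mathbb Rc$. Hence $\lambda P=0$ on $\Lambda$, and $P=0$.

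In case (b) we have $K(y)T_yF=0$, so $P(y,y)+Ay$ is constant on $F$. For $y,y'\in F$ and $v=y'-y$ this gives
$$u:=K(y)v=-P(v,v)=-K(y')v .$$
By $(*)$ the vector $u$ is tangent to $F$ at both $y$ and $y'$. It is thus annihilated by $K(y)$ and by $K(y')$, and
$$\mathrm{II}_\lambda(u,u)=2\lambda P(u,v)=\lambda\big(K(y')u-K(y)u\big)=0 .$$
So $u=0$. The vectors $v$ span $V$, whence $K=0$ on $F$ and again $P=0$.

*Step 2. If $X\in\mathfrak b$ and $\pi(X)$ is nilpotent, then $[X,\mathfrak j]$ consists of affine fields.*

Let $\mathfrak j_1$ be the span of all $Y\in\mathfrak j$ with nilpotent $\pi(Y)$. It is an ideal of $\mathfrak b$, and it consists of affine fields by Step 1. It contains $[\mathfrak b,\operatorname{rad}\mathfrak j]$ and the noncompact simple summands of a Levi subalgebra of $\mathfrak j$. Thus $\mathfrak j/\mathfrak j_1$ is the direct sum of an ideal annihilated by $\mathfrak b$ and a compact semisimple ideal. Since $\mathfrak j/\mathfrak j_1$ is a quotient of $\pi(\mathfrak j)$, the field $X$ acts on it by a nilpotent derivation. This derivation must vanish.

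*Step 3.* Suppose that $\mathfrak n\ne\mathfrak u$. As $\mathfrak u$ is nilpotent, some $X\in\mathfrak u\setminus\mathfrak n$ lies in $\mathfrak b$. Write $X=P(z,z)+(B+iA)z+b$. Evaluation at $0$ maps $\mathfrak u^{\mathbb C}$ onto $E$ and intertwines $\operatorname{ad}(X-X(0))$ with $-DX(0)$. Hence $\pi(X)$ is nilpotent. Put
$$X_0:=\tfrac12(X-\tau X)=P(z,z)+iAz+\operatorname{Re}b .$$
The vector $X_0(iy)$ is real, and $\lambda\circ DX_0(iy)=i\lambda K(y)=0$. So the lift of $X_0-X_0(iy)$ vanishes at $(iy,\lambda)$. The real translates of $X_0$ differ from $X_0$ by elements of $\mathfrak n$. It follows that $X_0\in\mathfrak j$.

By Step 2 the operator $\pi([X,X_0])$ is real. It is induced by $-i[B,A]$ and so is also purely imaginary; hence it is zero. Thus $\pi(X)$ commutes with its complex conjugate. Both are nilpotent, so $\pi(X_0)$ is nilpotent. Step 1 gives $P=0$, contradicting $X\notin\mathfrak n$. ∎

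**4.2 Proposition.** *Tube subalgebras $\mathfrak v,\mathfrak v'$ contained in a common nilpotent subalgebra of $\mathfrak g$ are conjugate.*

*Proof.* By 4.1 they normalize each other. Work in the coordinates of $\mathfrak v$ and put $Z=\mathfrak v\cap\mathfrak v'\subset V$. Each element of $\mathfrak v'$ has the form $Bz+b$ with $BV\subset Z$ and $BZ=0$. If $\operatorname{Im}b\in Z$, then 2.4 shows that the element lies in $Z$. By counting dimensions, the vectors $\operatorname{Im}b$ form a complement $U$ of $Z$ in $V$.

In coordinates $(y,u)\in Z\oplus U$ the corresponding symmetries are
$$\xi_s=(2Q(s,u),s),\qquad s\in U,$$
with $Q:U\times U\to Z$ bilinear. Their brackets are constant and hence zero, so $Q$ is symmetric. Therefore $F=\{y-Q(u,u)\in F'\}$ locally, for some $F'\subset Z$. By (2.2) we have $\lambda Q(s,s)\ge0$ on $\Lambda$, and by 2.4 we have $Q(s,s)\ne0$ for $s\ne0$. So $\lambda_0Q$ is positive definite if $\lambda_0$ is the sum of a basis of $V^*$ taken from $\Lambda$.

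Put $W=U^{\mathbb C}$ and $H(w,w')=\frac12Q(w,\bar w')$. After the coordinate change $(z,w)\mapsto(z+\frac i2Q(w,w),w)$, the tube is the Siegel submanifold (compare [5, §10])
$$\{(z,w)\in Z^{\mathbb C}\oplus W:\operatorname{Im}z-H(w,w)\in F'\},$$
and
$$\mathfrak v+\mathfrak v'=\{(x+2iH(w,s),\,s):x\in Z,\ s\in W\}.$$
Here $\mathfrak v$ is given by $s\in U$, and $\mathfrak v'$ by $s\in U'$ for a real subspace $U'$ of the same dimension. Since $\mathfrak v'$ is abelian, $H$ is real on $U'\times U'$. By definiteness, $U'$ is a real form of $W$.

Let $\sigma,\sigma'$ be the conjugations of $W$ with respect to $U,U'$. The complex linear map $\sigma'\sigma$ preserves $H$. It is therefore diagonalizable, with eigenvalues of modulus one and $H$-orthogonal eigenspaces. These eigenspaces are $\sigma$-invariant, because $\sigma$ conjugates $\sigma'\sigma$ to its inverse. Write $\sigma'\sigma=e^{2S}$, where $S$ acts on each eigenspace as an imaginary scalar. Then all $e^{tS}$ preserve $H$, and
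$$e^S\sigma e^{-S}=e^{2S}\sigma=\sigma' .$$
So the field $(0,Sw)$ lies in $\mathfrak g$, and its time-one map carries $\mathfrak v$ to $\mathfrak v'$. ∎

**4.3 Remark.** This time-one map is a polynomial automorphism of $E$ that commutes with the translations by $Z^{\mathbb C}$. It preserves the level sets of $\operatorname{Im}z-H(w,w)$, which are the orbits in $E$ of the group generated by $\mathfrak v+\mathfrak v'$.

## 5. Roots and reduced bases

Fix a tube subalgebra $\mathfrak v$. Then $\mathfrak l:=\mathfrak g\oplus i\mathfrak g$ is the direct sum of the generalized eigenspaces $\mathfrak l_\alpha$ of $\mathfrak v$. Here $\alpha\in E^*$, and $\mathfrak l_\alpha$ consists of the fields in $\mathfrak l$ that are $e^{i\alpha(z)}$ times a polynomial. We call $\alpha\ne0$ a *root* if $\mathfrak l_\alpha\ne0$. We call $\alpha$ *real* or *imaginary* according to its values on $V$, and we put $\bar\alpha(z)=\overline{\alpha(\bar z)}$.

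Every root has a *root vector* $X=e^{i\alpha(z)}a\in\mathfrak l$ with $0\ne a\in E$. Let $\theta$ be the complex linear extension of $\tau|_{\mathfrak g}$ to $\mathfrak l$. Since $\theta=-1$ on $\mathfrak v$, we have $\theta X=-e^{-i\alpha(z)}b$ with $b\in E$. For $Y\in\mathfrak g$ the vector $(Y+\theta Y)(iy)=2i\operatorname{Im}Y(iy)$ lies in $(T_yF)^{\mathbb C}$. By linearity the complex field
$$\eta=e^{-\alpha(y)}a-e^{\alpha(y)}b\tag{5.1}$$
is tangent to $F$.

**5.2 Lemma.** *Let $\alpha\neq0$, and let $\eta\ne0$ be any field of the form (5.1) tangent to $F$.*

(i) *The vectors $a,b$ are linearly independent, and $\bar\alpha(a),\bar\alpha(b)$ are not both zero.*

(ii) *If $\alpha$ is real or imaginary, it determines $\eta$ up to a constant factor, and $\eta$ is a function times a splitting field. The summand is $e^t$, $\log\sinh t$ or $\log\cosh t$ for real $\alpha$, and $\log\sin t$ for imaginary $\alpha$.*

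(iii) *If $\eta$ comes from a root vector $X$ and $\alpha$ is neither real nor imaginary, then $[X,\tau\theta X]$ is a root vector for the imaginary root $\alpha-\bar\alpha$.*

*Proof.* (i) Independence follows from (2.1). On $\Lambda$ we have $e^{-\alpha}\lambda(a)=e^\alpha\lambda(b)$, so
$$\mathrm{II}_\lambda(\eta,u)=-2e^{-\alpha}\lambda(a)\alpha(u)=-2e^{\alpha}\lambda(b)\alpha(u).$$
By (2.1) this does not vanish identically. By semidefiniteness neither does $\mathrm{II}_\lambda(\eta,\bar\eta)$. Hence $\alpha(\bar\eta)\not\equiv0$.

(ii) By (i) the linear map $\eta\mapsto(\alpha(a),\alpha(b))$ is injective. Suppose it is onto $\mathbb C^2$, and let $\eta,\eta'$ be the preimages of $(1,0),(0,1)$. Computing $\mathrm{II}_\lambda(\eta,\eta')$ in both orders gives $2\lambda(a)=-2\lambda(b')$, so $b'=-a$. Then
$$e^{-\alpha}\eta'-e^\alpha\eta=e^{-2\alpha}a'+e^{2\alpha}b,\qquad\alpha(a')=\alpha(b)=0,$$
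which contradicts (i) for $2\alpha$. This proves uniqueness. In particular $\bar\eta$ is a multiple of $\eta$, and we may take $\eta$ real.

For real $\alpha$, the field $\eta/\alpha(\eta)$ takes its values in the line $\{\alpha=1\}$ of the plane $\mathbb Ra+\mathbb Rb$. Its coordinate on this line is a nonconstant Möbius function of $e^{2\alpha}$ with denominator $\alpha(a)-\alpha(b)e^{2\alpha}$. Up to affine changes this function is $\coth t$, $\tanh t$ or $e^t$, according as $\alpha(a)\alpha(b)$ is positive, negative or zero. Here $dt=\pm\alpha$ in the first two cases and $dt=\pm2\alpha$ in the third. For imaginary $\alpha$ we can write $\eta=\sin t\,v+\cos t\,c$ with $dt=\pm i\alpha$ and $dt(c)=0$.

(iii) We have $\tau\theta X=e^{-i\bar\alpha(z)}\bar b$ and
$$[X,\tau\theta X]=-ie^{i(\alpha-\bar\alpha)(z)}\big(\bar\alpha(a)\bar b+\alpha(\bar b)a\big).$$
If $a,\bar b$ were dependent, then $|e^{2\alpha}|=|\lambda(a)/\lambda(b)|$ would be constant, and $\alpha$ would be imaginary. So the bracket is nonzero by (i). ∎

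Thus every real or imaginary root $\alpha$ defines a splitting with one summand, and has a *curvature* $0$, $-1$ or $+1$. The algebra $\mathfrak s_\alpha$ of this splitting has the roots $\pm\alpha$, so
$$\mathfrak s_\alpha^{\mathbb C}=\mathfrak v^{\mathbb C}\oplus\mathbb CX_\alpha\oplus\mathbb CX_{-\alpha}$$
with the essentially unique root vectors $X_{\pm\alpha}$. Conversely, every summand other than $t^2$ and $\log t$ comes from a root.

Let $\alpha$ have curvature $0$ or $-1$. A *reduction* of $\mathfrak v$ along $\alpha$ is a tube subalgebra belonging to this splitting whose summand is $t^2$ or $\log t$, respectively. This notion is defined in terms of $\mathfrak g$ and $\mathfrak v$ alone, so it is compatible with conjugation.

A reduction has the form $(\mathfrak v\cap\ker\alpha)\oplus\mathbb RY$ with $Y$ ad-nilpotent in $\mathfrak g$. Indeed, for curvature $0$ the algebra $\mathfrak s_\alpha$ is solvable and $Y$ can be taken in $[\mathfrak s_\alpha,\mathfrak s_\alpha]$. For curvature $-1$ it can be taken to be a nilpotent element of $[\mathfrak s_\alpha,\mathfrak s_\alpha]\cong\mathfrak{sl}(2,\mathbb R)$. So every reduction increases the dimension of the space of ad-nilpotent elements of the tube subalgebra.

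**5.3 Definition.** We call $\mathfrak v$ and its base *reduced* if the base has no splitting with a summand $e^t$, $\log\sinh t$ or $\log\sin t$. By 5.2 this means that all roots are real and of curvature $+1$.

**5.4 Theorem.** *Let $(M,p)$ be of convex type. The base of each tube realization of $(M,p)$ is transformed into a reduced base by at most $r$ substitutions, made at generic points. All reduced tube subalgebras are conjugate, so the reduced base is unique up to equivalence. In particular, any two tube realizations of $(M,p)$ are connected by substitutions and equivalences.*

*Proof.* We have just seen that at most $r$ successive reductions are possible. Now let $\mathfrak v$ be reduced, and let $\kappa$ be the Killing form of $\mathfrak g$. For each root, $\kappa$ is negative definite on $[\mathfrak s_\alpha,\mathfrak s_\alpha]\cong\mathfrak{su}(2)$. Hence $\kappa(X_\alpha,X_{-\alpha})\ne0$.

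The $\mathfrak v$-invariant space $\sum_{v\in V}(\operatorname{ad}v-i\alpha(v))\mathfrak l_\alpha$ is $\kappa$-orthogonal to $X_{-\alpha}$. If it were nonzero, it would contain a root vector, and thus $X_\alpha$. So it vanishes, and $\mathfrak l_\alpha=\mathbb CX_\alpha$.

The sum of all $\mathfrak l_\alpha$ and $[\mathfrak l_\alpha,\mathfrak l_{-\alpha}]$, $\alpha\neq0$, is an ideal of $\mathfrak l$. Its intersection with $\mathfrak g$ is the sum of the above copies of $\mathfrak{su}(2)$, hence perfect. On this real ideal $\kappa$ is negative semidefinite with central kernel: it is definite on the part spanned by the root spaces, and $\kappa(v,v)=-\sum\alpha(v)^2$ on $\mathfrak v$. So the ideal is compact and semisimple.

Let $\mathfrak k$ be the largest compact semisimple ideal of $\mathfrak g$, and write $\mathfrak g=\mathfrak k\oplus\mathfrak g'$ as a sum of ideals. Being maximal abelian, $\mathfrak v$ equals $\mathfrak t\oplus\mathfrak w$, where $\mathfrak t$ is a Cartan subalgebra of $\mathfrak k$ and $\mathfrak w\subset\mathfrak g'$. All root spaces lie in $\mathfrak k^{\mathbb C}$, so $\mathfrak w$ consists of ad-nilpotent elements.

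By 2.5 and the conjugacy of Cartan subalgebras of $\mathfrak k$, any two reduced tube subalgebras have conjugates in a common nilpotent subalgebra. The claim follows from 4.2 and 2.3. ∎

## 6. The number of tube realizations

To count the realizations we must locate the summands $t^2$ and $\log t$. They correspond to the *symmetries of rank one*,
$$\xi=t\,c+v,\qquad0\ne t\in V^*,\quad0\ne c\in V,\quad v\in V.$$
We call $\mathbb Rc$ the *axis* of $\xi$. We call $\xi$ a *shear* if $t(c)=0$ and a *dilation* otherwise.

By 2.4 the function $t(\xi)$ is nonzero. Up to a constant factor, $\xi/t(\xi)$ is a splitting field, with summand $t^2$ for a shear and $\log t$ for a dilation. All splitting fields with these summands arise in this way. The algebra of the splitting is determined by $\xi$: it is spanned by $\mathfrak v$, $t(z)c+iv$ and $t(z)^2c+2it(z)v$. Symmetries and roots are called *orthogonal* if their splitting fields are.

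**6.1 Lemma.** *Let $\xi=tc+v$ and $\xi'=t'c'+v'$ be linearly independent symmetries of rank one. If their axes differ, they are orthogonal. If $c=c'$, both are shears and $t(v')=t'(v)$.*

*Proof.* By (2.1), a symmetry that is a function times a constant vector vanishes. We apply this repeatedly, starting from
$$[\xi,\xi']=t'(\xi)c'-t(\xi')c .$$
If $c=c'$, it gives $t'(\xi)=t(\xi')$. Since $t,t'$ are then independent, the second claim follows.

Now let $c,c'$ be independent. We must show that the bracket is zero. Put $\mu=t'(c)$ and $\nu=t(c')$.

Suppose first that $\xi$ is a shear, normalized by $t(v)=1$. Then
$$(\operatorname{ad}\xi)^2\xi'=\mu c'-2\nu(\mu t+t'(v))c,\qquad(\operatorname{ad}\xi)^3\xi'=-3\mu\nu c .$$
The second formula gives $\mu\nu=0$. The first then gives $\mu=0$ and $\nu t'(v)=0$. So $[\xi,\xi']$ is constant or a function times $c$, and it vanishes.

Suppose finally that both are dilations, with $t(c)=1$ and with linear parts $B,B'$. Decomposing under $\operatorname{ad}B$ shows that
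$$(1-B)B'B=\mu\,t\cdot(c'-\nu c)$$
is the linear part of a symmetry. If $\mu\neq0$, this symmetry is a shear whose axis differs from $\mathbb Rc$ and which is not orthogonal to $\xi$. That has been excluded. So $\mu=0$, and likewise $\nu=0$. The bracket is then constant, hence zero. ∎

**6.2 Lemma.** *Let $\xi=tc+v$ be a symmetry of rank one and $\alpha$ a real or imaginary root. Then $\alpha(c)=0$. If $\xi$ and $\alpha$ are not orthogonal, then $\xi$ is a dilation, $\alpha$ has curvature $0$, and the vector multiplying the summand of $\alpha$ spans the axis of $\xi$.*

*Proof.* The flow of $\xi$ permutes the finitely many roots, so $\alpha(c)=0$. Let $\eta$ be as in (5.1). Replacing $\alpha$ by $-\alpha$ if necessary, assume $\alpha(a)\ne0$. The field $[\xi,\eta]$ has the form (5.1) with coefficients
$$a'=-\alpha(v)a-t(a)c,\qquad b'=\alpha(v)b-t(b)c .$$
By 5.2(ii) it is a constant multiple of $\eta$. Applying $\alpha$ to $a'$ shows that the constant is $-\alpha(v)$. Hence $t(a)=0$ and $2\alpha(v)b=t(b)c$. If $\alpha(v)=t(b)=0$, we have orthogonality. Otherwise $b$ is a multiple of $c$, so $\alpha(b)=0$ and $t(c)\ne0$. ∎

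**6.3 Lemma.** (i) *Let $\tilde{\mathfrak v}$ arise from $\mathfrak v$ by successive reductions, all of curvature $-1$ or all of curvature $0$. Then $\mathfrak v$ belongs to a splitting of the base of $\tilde{\mathfrak v}$ whose summands are all $\log t$, or all $t^2$, respectively.*

(ii) *Every tube subalgebra becomes reduced after reductions of curvature $-1$ followed by reductions of curvature $0$.*

*Proof.* (i) Use induction on the number of reductions. By 6.2 the next root is orthogonal to the dilations, or shears, of the splitting obtained so far. So it extends this splitting by one summand, and all the subalgebras concerned belong to the extended splitting.

(ii) Make reductions of curvature $-1$ as long as possible, arriving at $\mathfrak v_1$. Then make reductions of curvature $0$ as long as possible, arriving at $\mathfrak v_0$. By 6.2, a root of $\mathfrak v_0$ of curvature $-1$ would extend the splitting given by (i), to which $\mathfrak v_1$ belongs. Then $\mathfrak v_1$ would also have a root of curvature $-1$, which is not the case. ∎

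**6.4 Theorem.** *A germ of convex type in $\mathbb C^r$, $r\ge3$, has at most $3^{r-1}$ inequivalent tube realizations. If it is an everywhere Levi degenerate hypersurface of generic Levi rank $\varrho$, it has at most $3^{\varrho-1}$.*

*Proof.* Fix a reduced tube subalgebra $\mathfrak v_0$ with base $F_0$. The shears of $F_0$ with a given axis form, together with $0$, a vector space. By 6.1 and 2.4, $t(v')$ is a definite symmetric form on it. Let $n_1,\dots,n_l$ be the dimensions of these spaces and $m$ their sum. By 6.1, orthogonal bases give a splitting
$$F_0=\Big\{y-\sum_{j=1}^l|t^{(j)}|^2c_j\in F'\Big\},\qquad t^{(j)}\in\mathbb R^{n_j}.$$
Thus $\prod SO(n_j)$ acts by inner automorphisms that normalize $\mathfrak v_0$.

For $s=(s_1,\dots,s_l)$ with $0\le s_j\le n_j$, substitute $e^t$ for the first $s_j$ squares of the $j$-th group, and choose a corresponding tube subalgebra $\mathfrak v_s$. There are at most $2^m$ tuples $s$. Let $k_s$ be the number of dilations of the base of $\mathfrak v_s$, up to constant factors. We claim that the number of conjugacy classes of tube subalgebras is at most
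$$\sum_s3^{k_s}.\tag{6.5}$$

Given a tube subalgebra $\mathfrak v$, reduce it as in 6.3(ii), with intermediate stage $\mathfrak v_1$. By 5.4 we may conjugate the whole chain so that it ends at $\mathfrak v_0$. By 6.3(i), $\mathfrak v_1$ then belongs to the splitting defined by an orthogonal system of shears of $F_0$. Using $\prod SO(n_j)$, we see that $\mathfrak v_1$ is conjugate to some $\mathfrak v_s$. Conjugating again, assume $\mathfrak v_1=\mathfrak v_s$. By 6.3(i) and 6.1, $\mathfrak v$ belongs to the splitting defined by all $k_s$ dilations. Each summand has three possible types, which proves (6.5).

Now fix $s$. Let $t_1,\dots,t_m$ be the linear forms of the $m$ summands of curvature $0$, and let $\xi_i=t_i'c_i'+v_i'$ be the dilations. By 6.1 and 6.2, $t_i'$ is the only one of these $m+k_s$ forms that does not annihilate $c_i'$. Hence the forms are linearly independent, and $m+k_s\le r$.

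Suppose that equality holds. The axis of a remaining summand $t^2$ would be annihilated by all $r$ forms, so $s=(n_1,\dots,n_l)$. If some $\xi_i$ were orthogonal to all $m$ summands, it would be annihilated by $r-1$ independent forms, contradicting (2.1). So by 6.2 the axis of each $\xi_i$ is one of the lines $\mathbb Rc_j$. This gives $k_s\le l\le m$, and therefore $m\ge2$.

If equality never holds, (6.5) is at most $2^m3^{r-1-m}\le3^{r-1}$. Otherwise equality holds for just one $s$, we have $m\ge2$, and (6.5) is at most $(2^m+2)3^{r-1-m}\le3^{r-1}$.

Finally let $M$ be a hypersurface with $\varrho<r-1$, and let $U$ be the span of the $m+k_s$ forms. The annihilator $L_y\subset V^*$ of $\ker\mathrm{II}_\lambda$ has dimension $\varrho+1<r$. It contains $U$ by (3.2), and it contains the conormal field $\lambda(y)$ together with its first derivatives. Generically $\lambda(y)\notin U$. If $\dim U\ge\varrho$, then $L_y=U+\mathbb R\lambda(y)$, and this space is independent of $y$. That contradicts (2.1). So $m+k_s\le\varrho-1$, and (6.5) is at most $3^{\varrho-1}$. ∎

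**The sphere.** Here the reduced base is the paraboloid, with $l=1$ and $m=r-1$. By the above proof, $k_s=0$ for $s<r-1$ and $k_{r-1}\le1$. So (6.5) is at most $r+2$, the number of Dadok and Yang.

**Sharpness.** Let $r\ge3$ and $0<\beta_1<\dots<\beta_{r-1}$. Consider the $3^{r-1}$ closed, strictly convex hypersurfaces
$$y=-\sum_{j=1}^{r-1}\beta_j\varphi_j(t_j),\qquad\varphi_j\in\{\log t,\ \log\sinh t,\ \log\sin t\}.\tag{6.6}$$
By Section 3 their tubes realize one and the same germ. We show that they are pairwise affinely inequivalent.

We have $-\varphi_j''=\varphi_j'^2-\varepsilon_j$ with $\varepsilon_j\in\{0,1,-1\}$. Put $\zeta_j=\partial_{t_j}-\beta_j\varphi_j'\partial_y$. By (3.2), a splitting field with linear form $s_0y+\sum s_jt_j$ is a function times the gradient of this form with respect to $\mathrm{II}$. The gradient is
$$\sum_jg_j\zeta_j,\qquad g_j=\frac{s_j-s_0\beta_j\varphi_j'}{\beta_j(\varphi_j'^2-\varepsilon_j)},$$
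and it must take its values in a fixed two-dimensional subspace. The nonzero $g_j$ are linearly independent functions, so there are at most two of them.

Suppose there are two, say $g_1$ and $g_2$. Then the $y$-component of the gradient equals $\gamma_1g_1+\gamma_2g_2$ with constants $\gamma_j$. Hence the two functions $g_j\cdot(\gamma_j+\beta_j\varphi_j')$ are constants with sum zero. Regarding them as rational functions of $\varphi_j'$ and evaluating at infinity, we find that the constants are $-s_0\beta_j$. So $s_0=0$ and both constants vanish, a contradiction.

Thus the $\zeta_j$ are the only splitting fields, up to constant factors. An affine equivalence between two of the hypersurfaces therefore matches their tensors $\varphi_j''\,dt_j^2\otimes\beta_j\partial_y$. It preserves the type of each summand, and up to a permutation it multiplies all $\beta_j$ by one common factor. The factor must be $1$ and the permutation trivial.

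## 7. Tube domains

Let $\Omega\subset\mathbb R^n$ be a domain whose convex hull contains no line. By Bochner's tube theorem, this is equivalent to $T_\Omega$ being biholomorphic to a bounded domain. Let $\mathfrak{aut}(T_\Omega)$ be the Lie algebra of complete holomorphic vector fields on $T_\Omega$.

For a domain $\Omega_0\subset\mathbb R^{n-1}$ and any $c\in\mathbb R^{n-1}$, possibly zero, the map $(w,z)\mapsto(e^w,z+iwc)$ is a biholomorphism between the tubes over
$$\{0<t<\pi,\ y-c\log\sin t\in\Omega_0\}\quad\text{and}\quad\{t>0,\ y-c\log t\in\Omega_0\}.\tag{7.1}$$

**7.2 Theorem.** *Let $\Omega,\Omega'\subset\mathbb R^n$ be domains whose convex hulls contain no line.*

(i) *After at most $n$ replacements (7.1), made from left to right in suitable affine coordinates, $\mathfrak{aut}(T_\Omega)$ consists of polynomial fields.*

(ii) *If $\mathfrak{aut}(T_\Omega)$ and $\mathfrak{aut}(T_{\Omega'})$ consist of polynomial fields, then every biholomorphism $T_\Omega\to T_{\Omega'}$ is an automorphism of $T_\Omega$ followed by an affine map with real linear part.*

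(iii) *Up to affine equivalence, at most $\max(n+1,2^{n-1})$ tube domains are biholomorphic to $T_\Omega$. This bound is attained for every $n$.*

*Proof.* Write the Bergman kernel of $T_\Omega$ on the diagonal as $e^{\Phi(\operatorname{Im}z)}$. Then $\Phi$ is real-analytic with positive definite Hessian. So its graph $F\subset\mathbb R^{n+1}$ is the base of a strictly pseudoconvex tube hypersurface; let $z_0$ be the additional coordinate.

Biholomorphisms $f$ between such tube domains lift locally to the CR-isomorphisms $(f(z),z_0-2i\log\det Df(z))$ of these hypersurfaces. Accordingly,
$$X\mapsto X-2i(\operatorname{div}X)\,\partial_{z_0}$$
embeds $\mathfrak{aut}(T_\Omega)$ in $\mathfrak g$. The image and the central field $\partial_{z_0}$ span a $\tau$-invariant subalgebra $\mathfrak g_\Omega$ that contains $\mathfrak v$.

(i) If $\mathfrak{aut}(T_\Omega)$ is not polynomial, then $\mathfrak g_\Omega^{\mathbb C}$ contains a root vector. By 5.2(iii) we may take its root $\alpha$ real or imaginary. The corresponding real field $\eta$ comes from restricting a $\tau$-invariant element of $\mathfrak g_\Omega$ to $iF$. Hence its projection to $\Omega$ is complete.

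If $\alpha$ were real, then $x=e^{\alpha(y)}$ would satisfy $\dot x=\alpha(a)-\alpha(b)x^2$ along the flow. No nonconstant solution of this equation stays in $(0,\infty)$ for all time. So $\alpha$ is imaginary, as is also known from [11], and $\eta=\sin t\,v+\cos t\,c$.

This field has no zeros, and $\mathrm{II}_\lambda(\eta,\eta)$ is a multiple of $\sin t$. Hence $\sin t\ne0$ on $\Omega$, and we may assume $0<t<\pi$. By completeness, $\Omega$ has the form on the left of (7.1). Passing to the right side is a reduction along $\alpha$. It increases the dimension of the space of translations that are ad-nilpotent in $\mathfrak{aut}(T_\Omega)$, so the process stops after at most $n$ steps.

(ii) The real translations of $T_\Omega$, and the pull-backs of those of $T_{\Omega'}$, form two subalgebras of ad-nilpotent elements of $\mathfrak{aut}(T_\Omega)$. By 2.5 we may compose with an automorphism and assume that they lie in a common nilpotent subalgebra. Together with $\partial_{z_0}$, their lifts span tube subalgebras $\mathfrak v,\mathfrak v'$ to which 4.2 applies.

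By 4.3 the conjugating map descends to a polynomial automorphism of $\mathbb C^n$ that preserves $T_\Omega$. After composing with it, the biholomorphism carries real constant fields to real constant fields. It is therefore affine with real linear part.

(iii) By (i) we may assume that $\mathfrak{aut}(T_\Omega)$ is polynomial. Let $k$ be the number of dilations of $F$ that come from $\mathfrak g_\Omega$, up to constant factors. Their linear forms are independent and annihilate $\partial_{z_0}$, so $k\le n$.

By (i), (ii) and 6.3(i), every tube domain biholomorphic to $T_\Omega$ arises by substituting $\log\sin t$ for some of these $k$ summands. The algebra of their splitting lies in $\mathfrak g_\Omega$, so its inner automorphisms are induced by automorphisms of $T_\Omega$. Hence there are at most $2^k$ affine classes.

If $k=n$, the dilations project to the fields $t_j\partial_{t_j}$ in suitable affine coordinates. As in (i), the $t_j$ do not vanish on $\Omega$, so $\Omega$ is an orthant. The bases obtained are the products of half-lines and intervals, and these form $n+1$ classes. Otherwise there are at most $2^{n-1}$ classes. For $n\ge3$ this number is attained by the epigraphs of (6.6) with $r=n$ and $\varphi_j\in\{\log t,\log\sin t\}$. ∎

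**7.3 Remark.** The theorem also decides biholomorphic equivalence for all pseudoconvex tube domains. Such a domain is affinely a product $T_\Omega\times\mathbb C^d$, with $\Omega$ convex and containing no line. The fibres $\mathbb C^d$ are the common level sets of the bounded holomorphic functions. So $d$ and the biholomorphism class of $T_\Omega$ form a complete set of invariants.
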